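# Self-similar stable processes with stationary increments and actions of the affine group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surgailis, Rosiński, Mandrekar and Cambanis represented symmetric α-stable processes with stationary increments by nonsingular flows, under an integrability hypothesis. They asked which pairs of translation and scaling flows produce a self-similar process. We remove the hypothesis, at the necessary cost of a second generating function. For every α∈(0,2) and every H<max(1,1/α), we then determine exactly which actions of the affine group occur in minimal representations, and we describe all the corresponding kernels. In particular, every free nonsingular action occurs, with every sign cocycle. We also describe all processes with α=H=1.

## 1. Introduction

### 1.1 Setting

Throughout, 0<α<2. Processes are real, symmetric α-stable (SαS), indexed by ℝ, and vanish at 0. "H-sssi" means H-self-similar with stationary increments, with H>0. Put H\*=max(1,1/α) and p=1/H\*. We write ‖·‖ for the $L^\alpha$ quasi-norm, so $\|\cdot\|^p$ is subadditive.

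A family $(f_t)\subset L^\alpha(S,\mu)$ *represents* X if
$$E\exp\Big(i\sum\theta_jX_{t_j}\Big)=\exp\Big(-\big\|\sum\theta_jf_{t_j}\big\|^\alpha\Big).$$
It is *minimal* if it has full support and the ratios $f_t/f_u\in\mathbb R\cup\{\infty\}$ generate the σ-field modulo null sets.

Let G be the group of maps γ=(b,a): t↦b+at with a>0. Let N={$n_b$} be the translations and A={$d_a$} the dilations. Right Haar measure is dγ=db da/a.

A **system** consists of:

- a standard σ-finite measure space (S,μ);
- a nonsingular Borel right action of G on S;
- a Borel function c:S×G→ℝ∖{0} with c(s,γγ′)=c(s,γ)c(sγ,γ′), such that the operators
$$\pi(\gamma)h(s)=c(s,\gamma)h(s\gamma)$$
are isometries of $L^\alpha(\mu)$.

Thus $|c|^\alpha$ is the Radon–Nikodym cocycle and sign c is an arbitrary ±1-valued cocycle. Put $P^b=\pi(n_b)$ and $R^a=\pi(d_a)$, so that $R^aP^b=P^{ab}R^a$. An **H-solution** is a family $(f_t)\subset L^\alpha$ with
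$$f_{b+t}=f_b+P^bf_t,\qquad f_{at}=a^HR^af_t. \tag{1}$$

Every H-solution represents an H-sssi process. Conversely, a minimal representation of such a process is an H-solution of an essentially unique system (Lemma 5). Since $\|f_t-f_u\|=|t-u|^H\|f_1\|$, a nonzero solution requires H≤H\*.

### 1.2 Previous results

Building on Hardin [H] and Rosiński [R], Surgailis, Rosiński, Mandrekar and Cambanis [SRMC, Theorem 2.8] proved the Masani-type representation
$$f_t=P^tg-g\pm\int_0^tP^ug\,du \tag{2}$$
for processes with stationary increments satisfying a Riemann integrability hypothesis. In the self-similar case they derived (1) and constructed examples with measure-preserving translation flows. They wrote: "We do not know, in general, for which $\{P^\tau\}$ and $\{R^\lambda\}$ can we get a solution $f_t$."

Kolodyński and Rosiński [KR] associated group actions and cocycles with general group self-similar processes.

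The most complete structure theory is that of Pipiras and Taqqu [PT1–PT4]. It treats mixed moving averages, whose translation flow is dissipative. It attaches a scaling flow to each such process, and gives canonical kernels when that flow is dissipative, trivial or cyclic.

Beyond mixed moving averages, there are Samorodnitsky's positive–null decomposition [S] and particular constructions such as [CS, J].

When H=H\* and α≠1, the only processes are $tX_1$ for α>1 and Lévy motion for α<1 [ST]. For α=H=1, Cohen and Samorodnitsky [CS] called the description of further processes a long-standing challenge, and constructed a one-parameter family.

### 1.3 New results

**Theorem 1 (no integrability hypothesis).** Let f be a minimal representation of any measurable SαS process with stationary increments, and let $P^t$ be its flow operators. There are $g,h\in L^\alpha$ with $\operatorname{ess\,sup}_{0\le u\le1}|P^uh|\in L^\alpha$ and
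$$f_t=P^tg-g+\int_0^tP^uh\,du .$$
Conversely, every such formula represents a measurable process with stationary increments. For each α<1 there are processes for which (2) is impossible.

**Theorem 2 (all solutions).** Fix a system and 0<H<H\*. Either assume H<1 and put β=1, or assume that the action is free and put β=H\*. Then the H-solutions are exactly
$$f_t=\int_0^\infty a^H(P^t-I)R^ag\,\frac{da}{a}, \tag{3}$$
where $g\in L^\alpha$ satisfies, for some C and all t,
$$\Big\|\operatorname*{ess\,sup}_{1\le a\le2}|(P^t-I)R^ag|\Big\|\le C\min(1,|t|^\beta). \tag{4}$$
The integral in (3) converges absolutely almost everywhere.

Proposition 7 lists the solutions on non-free orbits. Together, the two results cover every system and every H<H\*.

Let $G_s$ be the stabilizer of s. Let $S_N$, $S_A$ and $S_d$ be the sets where $G_s$ respectively contains N, is conjugate to A, or is discrete. These sets partition S. The next theorem is the main result.

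**Theorem 3 (which systems occur).** Let 0<H<H\*. A system has a minimal H-solution if and only if both of the following hold:

1. $S_N$ is null, or H=1 and $S_N$ is a single atom.
2. $S_A$ is null, or H<1.

If almost every stabilizer is discrete, the minimal solutions are residual among all H-solutions.

A system has a nonzero H-solution if and only if $\mu(S_d)>0$, or H<1 and $\mu(S_A)>0$, or H=1 and π has a nonzero fixed vector.

So below H\*, stabilizers are the only obstruction to a minimal solution. Recurrence, Krieger type and the sign cocycle impose none. At α=H=1 there is rigidity instead. For a measure ξ on S, let $\xi_u$ be its image under $s\mapsto sn_{-u}$.

**Theorem 4 (α=H=1).** A system has a 1-solution of full support if and only if sign c is a coboundary and μ is equivalent to $\int e^{-|u|}\xi_u\,du$ for some finite A-invariant measure ξ on S. In that case every 1-solution is this solution multiplied by a G-invariant function.

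The 1-sssi symmetric Cauchy processes are exactly those with
$$-\log E\exp\Big(i\sum_j\theta_jX_{t_j}\Big)=\Big\|\sum_j\theta_j\int_0^{t_j}\xi_u\,du\Big\|_{TV}, \tag{5}$$
where ξ is any finite A-invariant measure on any standard Borel G-space.

To my knowledge Theorems 1–4 are new, apart from the cases of Theorem 1 covered by [SRMC]. Several ideas are borrowed. Smoothing by medians comes from the theory of function spaces with exponent below 1; see [HKT]. Formula (3) is an analogue of Calderón's reproducing formula. Markers and Baire category are classical tools for generator theorems in ergodic theory. The measures ξ are akin to scale-invariant Palm measures and to Hochman's fractal distributions [Ho].

## 2. Preliminaries

We use the following published results. The groups concerned are locally compact and second countable, and the spaces are standard Borel.

**(T1)** [H, R] An SαS process that is separable in probability has a minimal representation. Two minimal representations satisfy $f'_t=k\cdot f_t\circ\Phi$ for an essentially unique pair (Φ,k), where Φ is a nonsingular isomorphism and $|k|^\alpha=d(\mu\circ\Phi)/d\mu'$.

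**(T2)** [Z, Appendix B] A measurable action on a measure algebra comes from a Borel action. Almost-everywhere cocycles have strict versions. Almost invariant sets have invariant versions, and almost equivariant maps have versions that are equivariant on an invariant conull set.

**(T3)** (Varadarajan; see [Z, §2.1]) A Borel G-space embeds as an invariant Borel subset of a compact metric space with a continuous action. Consequently stabilizers are closed and $s\mapsto G_s$ is Borel. Actions of compact groups have Borel transversals.

**(T4)** (Kechris [K] and Conley; see [Sl, §2]) For any Borel action there are a Borel set $Y_0$, a neighbourhood $U_0$ of the identity and a compact set $K_0$ such that $Y_0K_0=S$ and $yU_0\cap Y_0=\{y\}$ for all $y\in Y_0$.

The next lemma is the standard argument of [R, KR].

**Lemma 5.** A minimal representation of an H-sssi process is an H-solution of a system, and the process determines this system up to isomorphism. For a measurable process with stationary increments, the same holds with N in place of G and only the first equation of (1).

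*Proof.* In both cases $t\mapsto f_t$ is continuous; for the second case see [SRMC, Proposition 2.1]. The family $a^{-H}(f_{b+at}-f_b)$ is another minimal representation. By (T1), a unique weighted composition isometry π(γ) maps f to it. Uniqueness makes π a homomorphism.

If Ψ is continuous and Ψ(λx)=λΨ(x) for all real λ, then
$$\pi(\gamma)\Psi(f_{t_1},\dots,f_{t_k})=\Psi(\pi(\gamma)f_{t_1},\dots,\pi(\gamma)f_{t_k}),$$
which is continuous in γ. By minimality these vectors span a dense subspace, so π is strongly continuous. Now (T2) gives the system, and (T1) gives its uniqueness. ∎

For a Borel set Y⊂S, put $\Gamma_s=\{\gamma:s\gamma\in Y\}$. We need a version of the Palm formula.

**Lemma 6.** If every $\Gamma_s$ is countable, there is a σ-finite measure ν on Y such that, for all Borel Φ≥0,
$$\int_S\sum_{\gamma\in\Gamma_s}|c(s,\gamma)|^\alpha\,\Phi(s\gamma,\gamma^{-1})\,\mu(ds)=\int_Y\int_G\Phi(y,\eta)\,d\eta\,\nu(dy). \tag{6}$$
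The same holds with N in place of G.

*Proof.* The left side defines a measure m on Y×G, which is σ-finite by the Lusin–Novikov theorem. Call its integrand u(s). Replacing Φ(y,η) by Φ(y,ηθ) replaces u(s) by $|c(s,\theta)|^\alpha u(s\theta)$. Hence m is invariant under right translations.

Take k≥0 of integral 1 for left Haar measure $d_\ell\theta=db\,da/a^2$. Then
$$\int\Phi\,dm=\iint\Phi(y,\eta)k(\eta\theta)\,dm\,d_\ell\theta=\int k(\eta)\int\Phi(y,\eta\theta^{-1})\,d_\ell\theta\,dm .$$
The last inner integral equals $a_\eta^{-1}\int\Phi(y,\theta)\,d\theta$. So take ν to be the projection of $a_\eta^{-1}k(\eta)\,m$ to Y. Choosing Φ strictly positive and m-integrable shows that ν is σ-finite. ∎

Call Y **separated** if there is a neighbourhood U of the identity such that y∈Y, η∈U and yη∈Y imply η=id. In that case, for every compact K, the cardinality of $\Gamma_s\cap\theta K$ is bounded uniformly in s and θ.

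For a solution f, choose a jointly measurable version and write $F_s(t)=f_t(s)$. By (1) and Fubini's theorem, for each θ=(b,a) and almost every s,
$$F_s(\theta t)=f_b(s)+a^Hc(s,\theta)F_{s\theta}(t)\quad\text{for a.e. }t. \tag{7}$$

## 3. Proofs of Theorems 1 and 2

The paths $F_s$ need not be locally integrable, so we use medians in place of averages. Let $M_s(\gamma)$ be the midpoint of the interval of medians of $t\mapsto F_s(\gamma t)$ on [0,1]. It is jointly measurable, and
$$|M_s(\gamma)|^\alpha\le2\int_0^1|F_s(\gamma t)|^\alpha dt .$$
Hence for every compact K⊂G there are C and T with
$$\sup_{\gamma\in K}|M_s(\gamma)|\le CB(s),\qquad B(s)=\Big(\int_{-T}^T|F_s(t)|^\alpha dt\Big)^{1/\alpha}\in L^\alpha . \tag{8}$$

This median commutes with all affine maps of the values, including decreasing ones. So (7) gives, for each θ=(b,a) and almost every s,
$$M_s(\theta\gamma)=f_b(s)+a^Hc(s,\theta)M_{s\theta}(\gamma)\quad\text{for all }\gamma. \tag{9}$$
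If we assume only stationary increments, (8) and (9) still hold on N.

**Proof of Theorem 1.** Take $\phi\in C_c^\infty(\mathbb R)$ of integral 1, and put
$$V_s(b)=\int\phi(b-u)M_s(n_u)\,du .$$
By (8), $V_s$ is smooth and $\sup_{[0,1]}(|V_s|+|V_s'|)\in L^\alpha$. Put $g(s)=-V_s(0)$ and $h(s)=V'_s(0)$. By (9),
$$V(b)=f_b-P^bg,\qquad V'(b)=P^bh .$$
The formula follows from $V(t)-V(0)=\int_0^tV'$.

Conversely, the formula gives the first equation of (1). It is continuous in t by strong continuity of P and dominated convergence. So it represents a process with stationary increments that has a measurable version.

Finally, (2) with an absolutely convergent integral forces almost every $F_s$ to be locally integrable. Let α<1 and 0<H<min(1,1/α−1). The linear fractional stable motion has the minimal kernel
$$(t-s)_+^{H-1/\alpha}-(-s)_+^{H-1/\alpha},$$
which is not integrable near t=s. ∎

**Proof of Theorem 2.** Suppose that g satisfies (4). We have
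$$(P^t-I)R^{2^ja}=R^{2^j}(P^{t/2^j}-I)R^a .$$
So the integral of the absolute value of the integrand in (3) over $[2^j,2^{j+1}]$ has norm at most $C2^{jH}\min(1,|t/2^j|^\beta)$. The p-th powers of these bounds are summable over j∈ℤ, because 0<H<β. Thus (3) converges absolutely almost everywhere and lies in $L^\alpha$. The equations (1) follow from $P^{b+t}-I=(P^b-I)+P^b(P^t-I)$ and a change of variable in a.

Now let f be any H-solution. Define
$$V_s(\gamma)=\frac{\int\phi(\eta^{-1}\gamma)M_s(\eta)\,\Lambda_s(d\eta)}{\int\phi(\eta^{-1}\gamma)\,\Lambda_s(d\eta)},\qquad W_s(b,a)=-a\,\partial_aV_s(b,a),$$
with the following choices.

- If β=1, let $\Lambda_s$ be left Haar measure, and let φ≥0 be a nonzero element of $C_c^\infty(G)$.
- If β=1/α>1, the action is free, so the set $Y_0$ of (T4) is separated. Let $\Lambda_s$ be counting measure on the corresponding $\Gamma_s$. Take $\phi(b,a)=1_{[-T_0,T_0]}(b)\chi(a)$, with χ≥0 smooth and compactly supported in (0,∞), such that φ≥1 on $K_0$. The denominator is then at least 1.

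In both cases $\Lambda_{s\theta}$ is the left translate of $\Lambda_s$ by $\theta^{-1}$. Therefore V also satisfies (9). Put $v(s)=V_s(\mathrm{id})$ and $g(s)=W_s(\mathrm{id})$. These lie in $L^\alpha$ by (8), and
$$V(b,a)=f_b+a^HP^bR^av,\qquad W(b,a)=a^HP^bR^ag . \tag{10}$$

On [−1,2]×[1,2], both $V_s$ and $W_s$ are bounded by CB(s). In the first case they are Lipschitz in b with constant CB(s). In the second case they are step functions of b, with jumps in a set of at most C points that does not depend on a. Put
$$\Delta_{u,t}(s)=\sup_{1\le a\le2}\big(|V_s(u+t,a)-V_s(u,a)|+|W_s(u+t,a)-W_s(u,a)|\big).$$
In either case, for |t|≤1,
$$\int_0^1\Delta_{u,t}(s)^\alpha du\le C|t|^{\alpha\beta}B(s)^\alpha .$$
By (9) for V, we have $\Delta_{u,t}=|P^u\Delta_{0,t}|$. Integrating over s gives $\|\Delta_{0,t}\|\le C|t|^\beta$ for |t|≤1. Also, the norm of $\sup_{1\le a\le2}|W(t,a)|$ is finite and independent of t. Together with (10), these facts prove (4).

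Finally, set
$$D_a=V(t,a)-V(0,a)=f_t+a^H(P^t-I)R^av .$$
Then $D_a\to f_t$ in $L^\alpha$ as a→0. Moreover $D_a=a^HR^a[V(t/a,1)-V(0,1)]$, so $\|D_a\|=O(a^{H-\beta})\to0$ as a→∞. By (10),
$$D_{a_0}-D_{a_1}=\int_{a_0}^{a_1}a^H(P^t-I)R^ag\,\frac{da}a .$$
Letting $a_0\to0$ and $a_1\to\infty$ proves (3). ∎

## 4. Non-free orbits

Let L be a nontrivial closed subgroup of G that does not contain N. If L∩N is a lattice, then L⊂N, since no nontrivial dilation preserves a lattice. If L∩N is trivial, then L is abelian and so fixes a point of ℝ. Hence L is conjugate to one of the groups in the table. The last column gives a set D of representatives for the cosets Lγ.

| Part of S | Stabilizer | D |
|---|---|---|
| $S_A$ | A | N, with dγ=db |
| $S_{cyc}$ | $\{d_{q^k}:k\in\mathbb Z\}$, q>1 | ℝ×[1,q) |
| $S_{rot}$ | $\{n_k:k\in\mathbb Z\}$ | [0,1)×(0,∞) |

Thus S is the disjoint union of the invariant Borel sets $S_N$, $S_A$, $S_{cyc}$, $S_{rot}$ and $S_{free}$. The last three make up $S_d$. Solutions can be chosen independently on these five sets.

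Within an orbit of a tabulated type, consider the points whose stabilizer is exactly the listed group. They form a single point, a periodic A-orbit, or a periodic N-orbit, respectively. In the last two cases apply (T3) to the resulting circle action. In all three cases we obtain a Borel set Y of such points that meets each orbit once. Each point of that part of S is then uniquely yγ with y∈Y and $\gamma\in D_y$.

Put κ=H−1/α. The forms below on $S_A$ and $S_{cyc}$ are those of Pipiras and Taqqu [PT2, PT3]. The form on $S_{rot}$ extends the rotating averages of [SRMC, §4].

**Proposition 7.** Let 0<H<H\*.

(a) On $S_N$, all solutions vanish if H≠1. If H=1, they are $f_t=tg$ with g fixed by π.

(b) On each tabulated part there is a σ-finite measure ν on Y such that $h\mapsto\hat h(y,\gamma)=c(y,\gamma)h(y\gamma)$ is an isometry onto $L^\alpha(1_{D_y}d\gamma\,\nu(dy))$. The solutions are exactly the families in this space of the form
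$$\hat f_t(y,(b,a))=a^{-H}[K_y(b+at)-K_y(b)], \tag{11}$$
where K is jointly measurable and, for almost every y and every $\ell\in G_y$,
$$K_y\circ\ell=\operatorname{sign}c(y,\ell)\,a_\ell^{\kappa}K_y+\text{const}\quad\text{a.e.} \tag{12}$$

(c) On $S_A$, all solutions vanish if H≥1. If H<1, there is a minimal solution.

*Proof.* (a) On $S_N$ the character $c(s,n_t)$ is positive and has modulus 1, so $P^t=I$. Thus $t\mapsto f_t$ is additive and continuous, which gives $f_t=tf_1$. Then $R^af_1=a^{1-H}f_1$, and the claim follows because $R^a$ is an isometry.

(b) The isometry is Lemma 6 with $\Phi=1_{D_y}|\hat h|^\alpha$, using the group N in the case of $S_A$.

We also have $a_\ell|c(y,\ell)|^\alpha=1$ for almost every y and all $\ell\in G_y$. For discrete stabilizers, this follows by replacing $D_y$ with $\ell D_y$ in (6), where ℓ generates $G_y$. On $S_A$, it follows because $R^a$ is an isometry that sends $\hat h(y,b)$ to $c(y,d_a)\hat h(y,b/a)$.

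Given a solution, consider
$$K_{y,\gamma}(u)=a^Hc(y,\gamma)F_{y\gamma}(\gamma^{-1}u)$$
modulo constants and null sets. By (7), $K_{y,\gamma\theta}=K_{y,\gamma}$ for almost all y, $\gamma\in D_y$ and θ∈G. So $\gamma\mapsto K_{y,\gamma}$ is essentially constant on G. Let $K_y$ be its value, normalized to have median 0 on [0,1].

The identity $K_{y,\ell\gamma}\circ\ell=a_\ell^Hc(y,\ell)K_{y,\gamma}$ gives (12). The formula for $\hat f_t-\hat f_{t'}$ implied by (11) holds for almost all (t,t′). By continuity in measure it holds for all pairs, which proves (11).

Conversely, under (12) the right side of (11), defined for all γ∈G, is multiplied by c(y,ℓ) when γ is replaced by ℓγ. It therefore defines a function on S. In these coordinates π acts by right translation, and (1) follows directly.

(c) Here (12) reads $K(at)=a^\kappa K(t)+k(a)$, where necessarily $k(aa')=a^\kappa k(a')+k(a)$. So $k(a)=C(1-a^\kappa)$ if κ≠0, and k(a)=C log a if κ=0. Modulo constants, K is therefore a linear combination of
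$$(K^1,K^2)=(t_+^\kappa,\ t_-^\kappa)\ \text{ if }\kappa\ne0,\qquad (K^1,K^2)=(\log|t|,\ 1_{t>0})\ \text{ if }\kappa=0 .$$

For κ≠0, a nonzero combination satisfies $K(\cdot+1)-K\in L^\alpha(\mathbb R)$ exactly when α(κ−1)<−1, that is, when H<1. For κ=0, the inequality H<H\* forces α>1 and H<1, and all combinations are admissible.

If H<1, choose a Borel injection ι:Y→[0,1] and a strictly positive $w\in L^\alpha(\nu)$. Put $K_y=w(y)(K^1+\iota(y)K^2)$. The path $t\mapsto K_y(b+t)-K_y(b)$, known at rational times up to a scalar, determines its unique singular point −b. It then determines ι(y). So this solution is minimal. ∎

**Remark.** Freeness cannot be dropped from Theorem 2 when H>1. On a rotating orbit with trivial sign cocycle, (3) produces only periodic paths. But K(t)=⌊t⌋ in (11) is a solution whenever 1<H<1/α.

## 5. Proof of Theorem 3

We show that an arbitrarily small perturbation of a solution makes a prescribed subset of S nearly recognizable from the path, even when the path is known only up to a scalar. The perturbation consists of narrow spikes, at a height that the increments of the original solution rarely reach.

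### 5.1 A statistic that detects spikes

Fix bounded open intervals I⊂ℝ and $J=(a_-,a_+)$ with $a_->0$.

If α≤1, put r=1 and $\tau=1_{[-1,1]}$. If α>1, choose $1<r<a_+/a_-$, and let τ be even, equal to 1 on [0,1], linear on [1,r], and zero on [r,∞). In both cases
$$\|\tau(\cdot+u)-\tau\|_{L^\alpha(\mathbb R)}\le C\min(1,|u|^{H^*}).$$

Put $z_1=ra_-$ and $z_2=a_+$, so that $z_1<z_2$. For a function F, let $Q_nF(u)$ be the distance between two closed intervals: the one with endpoints $F(u\pm z_1/n)$, and the one with endpoints $F(u\pm z_2/n)$. Put
$$D_nF(u)=\max_{z=\pm z_1,\pm z_2}|F(u+z/n)-F(u)| .$$
Then
$$Q_n(\lambda F+\text{const})=|\lambda|Q_nF,\qquad |Q_n(F+\tilde F)-Q_nF|\le2D_n\tilde F. \tag{13}$$

Let $T_a=Q_1[\tau(\cdot/a)]$. We claim that
$$T_a>0\text{ on a set of positive measure}\iff a\in J. \tag{14}$$

Since τ is unimodal, $T_a(v)>0$ only if both inner values exceed both outer values. The inner points must then lie in the support of τ(·/a), and the outer points on opposite sides of its plateau. For a set of v of positive measure, this requires $z_1<ra$ and $z_2>a$, that is, a∈J. Conversely, if a∈J then $T_a>0$ near 0.

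### 5.2 The marking lemma

For a separated set Y, put
$$E=E(Y,I,J)=\{s:\Gamma_s\cap(I\times J)\ne\emptyset\}.$$
This set is Borel by the Lusin–Novikov theorem.

**Lemma 8.** Let f be an H-solution with H<H\*, and let ε>0. Let e>0 satisfy ‖e‖=1, and put $m=e^\alpha\mu$. There are an H-solution h, vanishing off YG and with $\|h_1\|<\varepsilon$, and numbers n,λ,ω>0 with the following property. Outside a set of m-measure at most 4ε, the paths $\tilde F_s$ of f+h satisfy
$$\begin{aligned}s\in E&\ \Longrightarrow\ \mathrm{Leb}\{u\in I:Q_n\tilde F_s(u)>2\lambda e(s)\}>\omega,\\ s\notin E&\ \Longrightarrow\ \mathrm{Leb}\{u\in I:Q_n\tilde F_s(u)>\lambda e(s)/2\}\le\omega .\end{aligned}$$

*Proof.*

**Step 1: the perturbation.** Take ν from Lemma 6, and a function w>0 on Y of norm at most 1 in $L^\alpha(\nu)$. For $\gamma=(b,a)\in\Gamma_s$, put
$$w_\gamma(s)=a^Hc(s,\gamma)w(s\gamma).$$
For δ>0 and distinct points $x_1,\dots,x_k\in(-1/2,1/2)$, put
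$$\psi(t)=L\sum_{i=1}^k\tau(n(t-x_i)),\qquad L=\delta n^{-H}(n/k)^{1/\alpha}.$$
We always take n so large that ψ is supported in [−1,1] and the $x_i$ are more than (2r+2)/n apart. Then
$$\|\psi(\cdot+u)-\psi\|_{L^\alpha(\mathbb R)}\le C\delta n^{-H}\min(1,|nu|^{H^*}).$$
Here and below, C does not depend on δ, n, k or the $x_i$.

For j∈ℤ, define
$$h^j_t(s)=\sum_{\gamma\in\Gamma_s,\ 2^j\le a<2^{j+1}}w_\gamma(s)\,[\psi(\gamma^{-1}t)-\psi(\gamma^{-1}0)].$$
A nonzero term has |b−t|≤a or |b|≤a. Such γ lie in two left translates of a fixed compact set, so there are at most C of them. Hence $|h^j_t|^\alpha$ is at most C times the sum of the α-th powers of the absolute values of the terms. Formula (6) gives
$$\|h_t^j\|\le C\delta\,(2^j/n)^H\min(1,|nt/2^j|^{H^*}). \tag{15}$$
The same bound holds for the sum of the absolute values of the terms.

Since 0<H<H\*, the series $h_t=\sum_jh^j_t$ converges absolutely almost everywhere, and $\|h_t\|\le C\delta|t|^H$. From $\Gamma_{s\theta}=\theta^{-1}\Gamma_s$ and the cocycle identity,
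$$\pi(\theta)h_t=a_\theta^{-H}(h_{\theta t}-h_{\theta0}).$$
So h is an H-solution. Likewise, each $h^j$ satisfies the first equation of (1).

Fix δ so small that $\|h_1\|<\varepsilon$. We now choose, in order, a threshold ζ, a cutoff $j_0$, the number k, the points $x_i$, and n.

**Step 2: the threshold.** By (14), there is ζ>0 such that, outside a set of m-measure ε, every s∈E has some $\gamma\in\Gamma_s\cap(I\times J)$ with
$$\mathrm{Leb}\{v:|w_\gamma(s)|T_a(v)>3\zeta e(s)\}>2\zeta . \tag{16}$$
Set λ=ζL and ω=ζk/n. Let $\bar m$ be the measure m⊗Leb on S×I.

**Step 3: distant scales.** Write $h=h^{near}+h^{far}$, where $h^{far}=\sum_{|j|>j_0}h^j$. By (15), for $z=\pm z_1,\pm z_2$,
$$\|h^{far}_{u+z/n}-h^{far}_u\|=\|h^{far}_{z/n}\|\le o(1)\,\delta n^{-H}\qquad(j_0\to\infty),$$
uniformly in n, k and the $x_i$. Since $\lambda^\alpha=(\zeta\delta n^{-H})^\alpha\,n/k$, Markov's inequality shows that for large $j_0$,
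$$\bar m\{D_nh^{far}>\lambda e/8\}\le\varepsilon\omega/2. \tag{17}$$
Fix such a $j_0$ with $J\subset[2^{-j_0},2^{j_0}]$.

**Step 4: a rarely reached height.** Put $Z_n=n^HD_nf/e$. By (1), $\int Z_n^\alpha\,d\bar m$ is bounded in n. The event $D_nf>\lambda e/8$ is the event $Z_n^\alpha>c_0n/k$, where $c_0=(\zeta\delta/8)^\alpha$. Summing a geometric series gives
$$\sum_{k=1,2,4,\dots}\frac nk\,\bar m\{Z_n^\alpha>c_0n/k\}\le\frac2{c_0}\int Z_n^\alpha\,d\bar m .$$
So there is $i_0$, independent of n, such that for each n one of the first $i_0$ terms is at most εζ/2. Fix a value of k that works for infinitely many n, and consider only those n. Then
$$\bar m\{D_nf>\lambda e/8\}\le\varepsilon\omega/2. \tag{18}$$

By (13), (17), (18) and Markov's inequality, outside a set of m-measure ε,
$$\mathrm{Leb}\{u\in I:|Q_n\tilde F_s(u)-Q_nh^{near}(s,u)|>\lambda e(s)/2\}\le\omega. \tag{19}$$

**Step 5: separating the spikes.** Call $\gamma\in\Gamma_s$ *relevant* if $2^{-j_0}\le a<2^{j_0+1}$ and $\operatorname{dist}(b,I)\le2^{j_0+1}+1$. There are finitely many relevant γ. For $n\ge z_2$, only these affect $Q_nh^{near}$ on I.

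By (6), for almost every s no $\gamma\in\Gamma_s$ has b∈∂I. We can therefore choose $x_0\in(0,1/2)$ so that the following holds outside a set of m-measure ε: for every relevant γ, the interval $\gamma([-x_0,x_0])$ lies in I if b∈I, and misses $\bar I$ otherwise.

Two distinct affine maps agree at no more than one point. By Fubini's theorem we can thus choose distinct $x_1,\dots,x_k\in(-x_0,x_0)$ such that, for almost every s, all the points $\gamma x_i$ with $\gamma\in\Gamma_s$ and i≤k are distinct.

The spikes have width O(1/n). So for large n, outside a further set of m-measure ε,
$$Q_nh^{near}(s,u)=L\sum_{\gamma\text{ relevant},\ b\in I}\ \sum_{i=1}^k|w_\gamma(s)|\,T_a(n(u-\gamma x_i)),\qquad u\in I,$$
and the summands have disjoint supports contained in I.

If s∉E, this function vanishes almost everywhere, by (14). If s∈E, then by (16) it exceeds 3λe(s) on a set of measure greater than 2ω. Combining these facts with (19) proves the lemma. ∎

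### 5.3 The category argument

**A generating family.** Take $Y_0$ and $U_0$ from (T4), and a base of compact neighbourhoods $U_j\subset U_0$ of the identity, j≥1. The Borel sets
$$Y_j=\{y\in Y_0:G_y\cap U_j=\{\mathrm{id}\}\}$$
are separated, and the sets $Y_jG$ cover $S_d$.

Let 𝓔 be the countable family of sets E(Y,I,J) in which I and J have rational endpoints and Y is the intersection of some $Y_j$ with a member of a fixed countable algebra of Borel sets separating points.

Let $s\in S_d$ and s′≠s. Choose γ and j with $s\gamma\in Y_j$, and then such a Y containing sγ but not s′γ. Since $\Gamma_{s'}$ is locally finite, some rational rectangle contains γ and misses $\Gamma_{s'}$. So 𝓔 covers $S_d$ and separates its points. It therefore generates the Borel σ-field of $S_d$.

**Full support.** Enumerate the nonzero rationals as $t_1,t_2,\dots$, and put
$$e_f=\Big(\sum_j2^{-j}|t_j|^{-\alpha H}|f_{t_j}|^\alpha\Big)^{1/\alpha}.$$
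Then $\|e_f\|=\|f_1\|$. The support of f is $\{e_f>0\}$, and it is invariant modulo null sets.

Every non-null invariant subset S′ of $S_d$ carries a nonzero solution. Indeed, choose E(Y,I,J)∈𝓔 meeting S′ in positive measure, and apply Lemma 8 to Y∩S′ with f=0 and ε small.

Now take a maximal family of nonzero solutions with disjoint supports in $S_d$. It is countable. Summing it with small positive weights gives a solution $f^*$ whose support is exactly $S_d$.

**Residuality.** Assume conditions 1 and 2 of Theorem 3. By Proposition 7 there is a minimal solution $f^0$ on $S\setminus S_d$. (If $S_N$ is a single atom, that atom is G-fixed and c=1 there, so $f_t=t$ works.)

Let 𝒵 be the set of solutions equal to $f^0$ off $S_d$. It is complete for the metric $\|f_1-f'_1\|^p$. Fix a probability measure $m_0$ equivalent to μ.

The map $f\mapsto e_f$ is continuous in measure, so the elements of full support form a $G_\delta$ set $\mathcal Z^+$. This set is dense, because we may add to f a small multiple of $1_{\{e_f=0\}}f^*$.

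For $f\in\mathcal Z^+$, let $\mathcal R(f)$ be its completed ratio σ-field. It is generated by the functions $f_tf_u/e_f^2$ with t,u∈ℚ. For E∈𝓔 and η>0, let O(E,η) be the set of $f\in\mathcal Z^+$ such that $\int|1_E-\varphi|\,dm_0<\eta$ for some $\mathcal R(f)$-measurable φ.

The set O(E,η) is open in $\mathcal Z^+$. Indeed, φ may be taken to be a bounded continuous function of finitely many of the generators, and these depend on f continuously in measure.

It is also dense. Given $f\in\mathcal Z^+$, apply Lemma 8 with $e=e_f/\|f_1\|$ and ε small. Add to f+h a small multiple of $1_{\{e_{f+h}=0\}}f^*$, obtaining $\tilde f\in\mathcal Z^+$ close to f. Outside a set whose $m_0$-measure tends to 0 with ε, we have $\tilde f=f+h$ and $1/2\le e_{\tilde f}/e_f\le2$, and the conclusions of the lemma hold. Outside that set, E coincides with
$$\Big\{s:\ \mathrm{Leb}\{u\in I:\ Q_n\tilde F_s(u)/e_{\tilde f}(s)>\lambda/\|f_1\|\}>\omega\Big\},$$
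where $\tilde F_s$ now denotes the path of $\tilde f$.

For each u, the quotient $Q_n\tilde F_s(u)/e_{\tilde f}(s)$ is $\mathcal R(\tilde f)$-measurable, by (13) and continuity of $t\mapsto\tilde f_t$. By Fubini's theorem, the displayed set belongs to $\mathcal R(\tilde f)$. Hence $\tilde f\in O(E,\eta)$ when ε is small.

By Baire's theorem, a residual set of f∈𝒵 lies in every O(E,1/j). For such f, the σ-field $\mathcal R(f)$ contains 𝓔, and hence all Borel subsets of $S_d$. Since $f^0$ is minimal on the complement, f is minimal. This proves sufficiency and the residuality statement.

**Necessity.** A minimal solution has full support. By Proposition 7, $S_A$ is null unless H<1, and $S_N$ is null unless H=1. On $S_N$ all the ratios are constant, so if this set is non-null it is a single atom.

The criterion for a nonzero solution follows from Proposition 7, the existence of $f^*$, and the fact that tg is a 1-solution whenever g is fixed by π. ∎

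## 6. Proof of Theorem 4

Let α=H=1, and let f be a solution. For t<u<v,
$$\|f_v-f_t\|=\|f_v-f_u\|+\|f_u-f_t\| .$$
Equality in the $L^1$ triangle inequality shows that, for almost every s, the path $t\mapsto f_t(s)$ is monotone on ℚ.

**Uniqueness.** Suppose that f has full support and f′ is another solution. For almost every s, the path f′−wf is monotone for all rational w, and hence for all real w.

Take a rational interval over which f has a nonzero increment. Choose w=w(s) so that f′−wf has equal values at its endpoints. By monotonicity, f′−wf is constant on that interval. The same argument on any larger interval must give the same w. Hence f′=wf. By (1), w is G-invariant modulo null sets.

**Necessity.** Let f have full support, and let σ(s)=±1 be the direction of its path. By (1), sign c(s,γ)=σ(s)σ(sγ) almost everywhere. After multiplying by σ, we may assume that c>0 and that $f_t\ge0$ for t>0.

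Identify $h\in L^1$ with the measure hμ. Then π(γ) is push-forward under $s\mapsto s\gamma^{-1}$. It extends to all finite measures on the compact model of (T3).

Put $m_t=f_t\mu$. For r>0 the measures $m_r/r$ are positive and have the same mass. Let ξ be a weak limit of them along a sequence r↓0. By (1),
$$\int_0^t\pi(n_u)\frac{m_r}r\,du=\frac1r\int_t^{t+r}m_u\,du-\frac1r\int_0^rm_u\,du .$$
The right side tends to $m_t$ in total variation. Therefore
$$m_t=\int_0^t\xi_u\,du. \tag{20}$$

It follows that $m_t/t\to\xi$ weakly as t↓0. Since $\pi(d_a)(m_t/t)=m_{at}/(at)$, the measure ξ is A-invariant. The complement of S in the compact model is invariant and $m_1$-null, so by (20) it is ξ-null. Finally, (20) and full support show that μ is equivalent to $\int e^{-|u|}\xi_u\,du$.

**Sufficiency.** Let ξ be a finite A-invariant measure, and define $m_t$ by (20). Then
$$m_{b+t}=m_b+\pi(n_b)m_t,\qquad m_{at}=a\,\pi(d_a)m_t .$$
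So the measure class of $\int e^{-|u|}\xi_u\,du$ is G-invariant. For any μ in this class, $f_t=dm_t/d\mu$ is a solution of full support for the positive cocycle. Multiplication by σ handles any coboundary.

This solution represents the process (5). By Lemma 5 and the necessity part, every 1-sssi symmetric Cauchy process arises in this way. ∎

## 7. Consequences

**Corollary 9.** Let 0<α<2 and 0<H<H\*.

(a) Every H-sssi SαS process is the sum of five independent H-sssi processes, corresponding to the parts $S_N$, $S_A$, $S_{cyc}$, $S_{rot}$ and $S_{free}$ of its minimal system. Their laws are uniquely determined. The first four are given by Proposition 7 and the fifth by (3).

(b) Every nonsingular flow without fixed points is the scaling flow of a minimal H-sssi mixed moving average.

(c) For every nonsingular flow $(\varphi_t)$ on a space Ω without fixed points, the flow $(x,r)\mapsto(\varphi_{rt}x,r)$ on Ω×(0,∞) is the translation flow of a minimal representation of an H-sssi process.

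*Proof.* (a) Stable integrals over disjoint sets are independent. By (T1) and (T2), two minimal systems of the same process are isomorphic by a map that preserves stabilizers almost everywhere.

(b) Write the flow multiplicatively as $(\varphi_a)_{a>0}$ on Ω. Let G act on Ω×ℝ, with the product measure and c>0, by
$$(x,u)(b,a)=(\varphi_ax,\ (u+b)/a).$$
The stabilizers are discrete, so Theorem 3 gives a minimal solution. Translations act by shifting u. By (7) and Fubini's theorem, the solution has the mixed moving average form K(x,u+t)−K(x,u).

(c) Apply Theorem 3 to the action $(x,r)(b,a)=(\varphi_{rb}x,\ ra)$, whose stabilizers are discrete. ∎
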